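\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{Second obstruction to pseudoisotopy and the belt trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Igusa's theorems on realizing the second obstruction to pseudoisotopy on $4$-manifolds. The pseudoisotopies all come from one construction, in which a thin tube is swung around an element of $\pi_2$. It rests on general position for arcs and on $\pi_1SO(3)=\ZZ_2$. The element need not be represented by an embedded sphere.
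\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $M$ be a compact connected smooth manifold with fundamental group $\pi$. The diffeomorphisms of $M\times I$ fixing $M\times0\cup\partial M\times I$ pointwise are called \emph{pseudoisotopies}. They form a topological group $\cC(M)$, which maps by suspension to the stable space $\cP(M)=\colim\cC(M\times I^m)$. The computation of Hatcher and Wagoner \cite{HW}, as corrected by Igusa \cite{I84}, is an exact sequence
\begin{equation}\label{eq: HWI}
K_3\ZZ[\pi]\xrightarrow{\chi}Wh_1^+(\pi;\ZZ_2)\oplus Wh_1^+(\pi;\pi_2M)\xrightarrow{\theta}\pi_0\cP(M)\to Wh_2(\pi)\to0.
\end{equation}
For a $\pi$-module $A$, the group $Wh_1^+(\pi;A)$ is $A[\pi]/A[e]$ modulo the relations $a[\sigma]=(\tau a)[\tau\sigma\tau^{-1}]$.

From now on $\dim M=4$. We say that an element $x$ of the second term of \eqref{eq: HWI} \emph{lifts} if $\theta(x)$ comes from $\pi_0\cC(M)$. The elements which lift form a subgroup. We prove the following.

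\begin{customthm}{A}[Theorem \ref{thm: pi2}]\label{thm A}
Every element of $Wh_1^+(\pi;\pi_2M)$ lifts. If $\sigma\ne e$ and $\alpha\in\pi_2M$ is nonzero in $H_2(M;\ZZ)$, then $\theta(\alpha[\sigma])$ is a nonzero element of the kernel of $\pi_0\cP(M)\to Wh_2(\pi)$.
\end{customthm}

\begin{customthm}{B}[Theorem \ref{thm: framing}]\label{thm B}
If the Stiefel--Whitney class $w_2$ of $M$ is nonzero on $\pi_2M$, then every element of $Wh_1^+(\pi;\ZZ_2)$ lifts.
\end{customthm}

Theorems A and B of Igusa \cite{I21} are the case $M=X\#\CC P^2$, $\alpha=[\CC P^1]$. An embedded sphere with odd self-intersection number has $w_2=1$, and so is nonzero in homology. Thus his versions for other embedded spheres \cite[Theorems 2.3 and 3.2]{I21} are included. Theorem \ref{thm: framing} also contains his refinement with integer framing numbers \cite[Theorem 3.1]{I21}.

The lifting statements are known in this generality. They are due to Singh \cite{S} and, as reported there, to Jahren in unpublished work. Singh's proof analyzes Whitney disks and their framings. Tan \cite{T} gave another proof using immersed barbells, twin twists and a one-parameter handle trade. Igusa's proof builds two intersecting disks from an embedded sphere, and then uses a group law defined by merging birth and death points and a formula for an involution.

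Our proof needs none of these tools. We create a cancelling pair of critical points, take two parallel copies of one of the two spheres in the middle level, and join the copies by a thin tube. A tube follows its core, and a generic homotopy of an arc in a $4$-manifold is an isotopy. So the tube can be swung around any $\alpha\in\pi_2M$. By the belt trick, it can be made to return untwisted if one of its ends makes $n$ turns on the way, where $n\equiv w_2(\alpha)$ mod $2$. The framing number is then $\pm n$ or $0$, according to which of the two spheres was copied. One explicit disk computes the whole invariant in both cases.

Several ideas are borrowed. Creating two extra intersection points, moving them and cancelling them is the method of \cite{HW} in high dimensions. Swinging an arc around a sphere is the spinning of Budney and Gabai \cite{BG}. It is applied to attaching circles in \cite{I3,T}, and to a tube in a $2$-sphere by Fern\'andez, Gay, Hartman and Kosanovi\'c \cite{FGHK}. Exchanging the roles of the two spheres is the idea behind Igusa's use of the involution, and the argument for nontriviality is his \cite{I21,I3}. What we add is the rotating end of the tube and the direct computation which it allows. Like \cite{I21}, we take the high dimensional theory as known. The facts we need from it are stated in Section \ref{sec: definition}.

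\section{Review of the second obstruction}\label{sec: definition}

\subsection{Lens-shaped models}

Following Cerf \cite{Cerf}, we represent elements of $\pi_0\cC(M)$ by paths of functions $f_t:M\times I\to I$, equal to the projection near the boundary, which run from the projection to a function without critical points. Such a path is a \emph{lens-shaped model} in indices $k,k+1$ if one pair of critical points $p,q$ of these indices is born and later dies, with $p$ below $q$, and there are no others. The same definition applies to $M\times I^m$.

Choose gradient-like vector fields. A level between $p$ and $q$ contains the ascending sphere $S_p$ of $p$ and the descending sphere $S_q$ of $q$. As $t$ varies, these sweep out \emph{traces} $T_p,T_q$, which generically meet transversely in one arc and some circles. The normal framing of $T_p$ frames the circles in $T_q$. Each point of a circle lies on a trajectory from $q$ to $p$, which we close to a loop by following $p$ and $q$ back to their birth. Given a \emph{marking}, that is, an orientation of $S_q$ and a path from the birth point to the base point, the circles define an element of
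\[
\Omega_1^{fr}(\Omega M)=(\ZZ_2\oplus\pi_2M)[\pi].
\]
Its image $\lambda\in Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)$ is the \emph{second obstruction} of the model.

\subsection{Stabilization}

\begin{thm}[\cite{HW,I84}]\label{thm: quoted}
The maps in \eqref{eq: HWI} have the following properties.
\begin{enumerate}
\item For large $k$, a lens-shaped model for $M\times I^{2k-4}$ in indices $k,k+1$ with second obstruction $\lambda$ represents $\pm\theta(\lambda)$.
\item Let $k_1\in H^3(\pi;\pi_2M)$ be the first Postnikov invariant of $M$, and let $\varphi:\pi_2M\to A$ be a map of $\pi$-modules with $\varphi_*k_1=0$. Then the second component of $\chi$ becomes zero in $Wh_1^+(\pi;A)$.
\end{enumerate}
\end{thm}

Part (2) is the naturality of Igusa's formula for $\chi$, which is recalled in \cite[\S3]{I3}. We also use the positive and negative suspensions. These replace $f_t$ by a function which is $f_t\pm y^2$ near $y=0$, where $y$ is the new coordinate, and which has no critical points or connecting trajectories outside $y=0$. The positive one defines $\cP(M)$, and the two are negatives of each other on $\pi_0$. See \cite[Part I, Ch.~I]{HW} and \cite{H}, or the summary in \cite[\S4]{I3}.

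\begin{lem}\label{lem: lifts}
The second obstruction of a lens-shaped model for $M$ in indices $2,3$ lifts.
\end{lem}

\begin{proof}
Neither suspension changes the circles or their loops. The positive one leaves $T_q$ and the framings unchanged. The negative one raises the indices and the dimension of $T_q$ by one, and adds $\partial/\partial y$ to the framings. So both preserve $\lambda$ up to sign. Apply each $k-2$ times and use Theorem \ref{thm: quoted}(1).
\end{proof}

\subsection{Loops of spheres}

Take a $4$-ball $B$ around an interior base point of $M$. Let $f$ be obtained from the projection by a standard birth, inside $B\times I$, of critical points $p,q$ of indices $2,3$ with $f(p)<\frac12<f(q)$. The middle level is
\[
V=f^{-1}(\tfrac12)=M_0\cup N,
\]
where $M_0=M-\operatorname{int}B$ and $N\subset B\times I$ is a punctured $S^2\times S^2$. The $2$-spheres $S_p,S_q\subset N$ have trivial normal bundles and meet transversely at one point $b$. We fix an orientation of $S_q$. Loops and spheres in $V$ or $V\times I$ give homotopy classes in $M$ through the projection
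\[
c:V\to M/B\simeq M,
\]
which sends all of $N$ to the base point.

\begin{defn}
A \emph{loop of spheres} is a pair of isotopies, of $S_p$ and of $S_q$, in the interior of $V$, which begin and end at the inclusions, are fixed near $b$, and have transverse traces $T_p,T_q\subset V\times I$.
\end{defn}

A loop of spheres gives a marked lens-shaped model in the usual way. After the birth, keep $f$ fixed and change the vector field in collars below and above $V$ so that $S_p$ and $S_q$ follow the given isotopies. At the end they meet transversely at one point, and we cancel $p$ and $q$ using the final vector field. (See \cite[Lemma 4.7, Theorem 5.4]{M} and \cite{Cerf}.)

The intersection $T_p\cap T_q$ consists of $b\times I$ and some oriented circles. Each circle $C$ has three invariants.
\begin{enumerate}
\item The element $\sigma_C\in\pi$ is given by a path from $b\times I$ to $C$ in $T_q$, followed by a path back in $T_p$.
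\item The element $\alpha_C\in\pi_2M$ is the union of two disks spanning $C$, one in each trace. We base it by a path in $T_p$.
\item The \emph{framing number} $n_C\in\ZZ$ is the linking number, in $T_q\cong S^2\times I$, of $C$ with its push-off along a normal vector field of $T_p$. Any nowhere zero normal field defined over a disk spanning $C$ in $T_p$ may be used, since any two are homotopic over that disk.
\end{enumerate}
The circle contributes $(n_C\bmod2,\alpha_C)[\sigma_C]$ to $\lambda$. Indeed, the ascending and descending disks are contractible, so the paths and disks formed by trajectories may be replaced by paths and disks in the traces. Also, the stabilization $\pi_3S^2\to\pi_1^s$ is reduction mod $2$. The \emph{integer invariant} of \cite{I21} is the refinement of $\lambda$ with values in
\[
\Lambda=(\ZZ\oplus\pi_2M)[\pi]/(\ZZ\oplus\pi_2M)[e]
\]
in which framing numbers are not reduced. We only use loops of spheres whose circles lie over disjoint time intervals. These circles do not link each other, and the integer invariant is $\sum_C(n_C,\alpha_C)[\sigma_C]$.

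\begin{lem}\label{lem: subgroup}
The integer invariants of such loops form a subgroup $L\subset\Lambda$, and the image of each element of $L$ in $Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)$ lifts.
\end{lem}

\begin{proof}
Concatenating loops adds their invariants. Running a loop backwards reverses the orientation of $T_q$, and so changes the sign of each $n_C$ and $\alpha_C$. The last statement is Lemma \ref{lem: lifts}.
\end{proof}

\section{Constructing pseudoisotopies using a tube}

Call the spheres $S_p,S_q$ by the names $S,S'$, \emph{in either order}. We will move $S$ and keep $S'$ fixed. Identify $S$ with the round sphere and let $a$ be the antipode of $b$. Choose a tubular neighborhood $S\times\CC\subset\operatorname{int}N$ of $S=S\times0$ which meets $S'$ in $b\times\CC$. Give $V$ a metric which is the product metric near the \emph{slab} $S\times[1,2]$. The arc
\[
\delta=a\times[1,2]
\]
has a \emph{standard} normal frame, consisting of a fixed orthonormal basis $e_1,e_2$ of the tangent plane of $S$ at $a$ and the imaginary direction $e_3=i$. The following lemma is proved in Section \ref{sec: arcs}.

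\begin{lem}\label{lem: arcs}
Let $\sigma\in\pi$, $\alpha\in\pi_2M$ and $n\in\ZZ$, with $n\equiv w_2(\alpha)$ mod $2$. Then the interior of $V$ contains the following.
\begin{enumerate}
\item An embedded arc $\gamma$ from $S$ to $S\times1$ such that $c(\gamma)$ represents $\sigma$. Near its ends it agrees with $v\times[0,1]$ for some $v\ne a,b$, and its interior misses $S$, $S'$ and the slab.
\item An isotopy of arcs $\delta_t$, fixed near the ends, with $\delta_0=\delta_1=\delta$, such that the square swept out by $c(\delta_t)$ represents $\alpha$. The interior of $\delta_t$ misses $S$, $S'$, $S\times\{1,2\}$ and $\gamma$.
\item A smooth family of orthonormal normal frames $(e_1,e_2,e_3)$ along $\delta_t$ which is standard for $t=0,1$ and near $a\times1$. Near $a\times2$ it is the standard frame rotated about $e_3$ through the angle $2\pi nt$.
\end{enumerate}
\end{lem}

Let $D\subset S$ be the complement of the open disk of small radius $\epsilon$ around $a$. The $3$-ball
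\[
\Delta=D\times[1,2]
\]
misses $S$ and meets $S'$ transversely in $b\times[1,2]$. Its boundary consists of the two \emph{caps} $D\times1$, $D\times2$ and the thin \emph{tube} $\partial D\times[1,2]$ around $\delta$. See Figure \ref{fig}. We move $S$ in three steps, rounding corners throughout.

\smallskip
\emph{Push.} Thicken $\gamma$ to a thin $3$-dimensional $1$-handle joining $S$ to $D\times1$. Its union with $\Delta$ is a $3$-ball which meets $S$ in a disk on its boundary. Slide this disk across the ball, passing each interior point once at nonzero speed. This moves $S$ to the connected sum of $S$ and $\partial\Delta$ along $\gamma$.

\smallskip
\emph{Swing.} Carry the tube along with the framed arc $\delta_t$, so that its points are
\[
\exp_{\delta_t(x)}\bigl(\epsilon\cos\phi\;e_1+\epsilon\sin\phi\;e_2\bigr),\qquad x\in[1,2],\quad \phi\in\RR/2\pi\ZZ.
\]
At the same time rotate the cap $D\times2$ within itself, about the axis through $a$ and $b$, by the angle $2\pi nt$. Keep the rest of the sphere fixed. By Lemma \ref{lem: arcs}(3), these motions fit together and every point returns to its starting place. By (2), the sphere stays embedded and the tube never meets $S'$, provided that the tube and the handle are thin enough.

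\smallskip
\emph{Retract.} Run the first step backwards.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.9]
\fill[blue!12] (0,1.5) rectangle (4.2,2.5);
\fill[blue!12] (4.7,1.5) rectangle (5.5,2.5);
\draw[very thick,blue] (0,1.5)--(4.2,1.5)--(4.2,2.5)--(0,2.5);
\draw[very thick,blue] (5.5,1.5)--(4.7,1.5)--(4.7,2.5)--(5.5,2.5);
\draw[very thick,blue] (0,0)--(5.5,0);
\draw[thick] (1,-.6)--(1,3) node[above]{$S'$};
\draw[ultra thick,red] (1,1.5)--(1,2.5);
\draw[thick,dashed] (4.45,1.5)--(4.45,2.5) node[above]{$\delta$};
\draw[thick] (2.3,0)..controls (2.3,.6) and (3.2,.3)..(3.2,.75)..controls (3.2,1.2) and (2.3,.9)..(2.3,1.5);
\draw (3.2,.75) node[right]{$\gamma$};
\draw (2.6,2) node{$\Delta$};
\draw (0,0) node[left]{$S$};
\draw (0,1.5) node[left]{$D\times1$};
\draw (0,2.5) node[left]{$D\times2$};
\fill (1,0) circle[radius=.07] node[below left]{$b$};
\fill (4.45,0) circle[radius=.07] node[below]{$a$};
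\begin{scope}[xshift=8cm]
\fill[gray!20] (1.2,.8) rectangle (2.6,1.9);
\draw (1.2,.8) rectangle (2.6,1.9);
\draw[dashed,rounded corners] (.35,.3) rectangle (3.45,2.4);
\draw[very thick,red,rounded corners] (0,0) rectangle (3.8,2.7);
\draw (1.9,1.35) node{$Q$};
\draw (.75,1.35) node{$C_z$};
\draw[red] (3.8,2.7) node[above right]{$C$};
\draw (1.9,0) node[below]{$D\times1$};
\draw (1.9,2.7) node[above]{$D\times2$};
\draw (0,1.35) node[left]{\small push};
\draw (3.8,1.35) node[right]{\small retract};
\end{scope}
\end{tikzpicture}
\caption{Left: a cross section of the ball $\Delta$, obtained by drilling $\delta$ out of the slab. Right: the disk $F$ which spans $C$ in the trace of $S$. Only the square $Q$ leaves $N\times I$.}
\label{fig}
\end{center}
\end{figure}

\begin{prop}\label{prop: invariant}
This loop of spheres has one intersection circle. Its integer invariant is
\[
(\pm n,\pm\alpha)[\sigma]\quad\text{if }S=S_q,\qquad\qquad(0,\pm\sigma\alpha)[\sigma^{-1}]\quad\text{if }S=S_p.
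\]
\end{prop}

\begin{proof}
Let $T$ and $T'=S'\times I$ be the traces of $S$ and $S'$. The first and last steps each contribute a copy of $\Delta$ to $T$. For $z\in D$ away from the foot of the handle, let $C_z\subset T$ be the circle formed by the two copies of $z\times[1,2]$ and the tracks of the points $z\times1$, $z\times2$ during the swing. Put $C=C_b$. Then
\[
T\cap T'=(b\times I)\cup C,
\]
and the intersection is transverse because $\Delta$ and the caps are transverse to $S'$.

Choose an arc $\ell\subset D$ from $b$ to a point $z_0\in\partial D$, avoiding the foot of the handle. The circles $C_z$ for $z\in\ell$ form an annulus in $N\times I$. The last of them bounds the square $Q$ traced by $z_0\times[1,2]$ during the swing. The annulus and $Q$ together form an embedded disk $F\subset T$ with boundary $C$.

\emph{The homotopy classes.} The map $c$ collapses $T'$ and the annulus to the base point. The square $Q$ is parallel to the square swept out by $\delta_t$, so $c(Q)$ represents $\pm\alpha$. A path in $T$ from $b\times I$ to $C$ runs along $\gamma$ and otherwise stays over $N$, so it gives $\sigma$. Thus $(\alpha_C,\sigma_C)$ is $(\pm\alpha,\sigma)$ if $T=T_q$, and $(\pm\sigma\alpha,\sigma^{-1})$ if $T=T_p$.

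\emph{The framing when $S=S_q$.} Take $z\in\ell$ close to $b$. Since $C_z$ bounds a subdisk of $F$ which misses $C$, it has linking number $0$ with $C$ in $T$. The push-off of $C$ which defines $n_C$ is cut out of $T$ by the parallel copy $z\times\CC$ of $b\times\CC\subset S'$. It agrees with $C_z$ except on the rotating cap. There it stays at $z\times2$, while $C_z$ goes $n$ times around $b\times2$. Hence $n_C=\pm n$.

\emph{The framing when $S=S_p$.} The vector $i$ is normal to $\Delta$ and to the caps, and $e_3$ is normal to the moving tube. They agree where these pieces meet, so they give a nowhere zero normal field of $T$ over $F$, equal to $i$ along $C$. Inside $T'$, the circle $C$ lies in the plane $(b\times\RR)\times I$. Its push-off in the direction $i$ lies in a parallel plane. Hence $n_C=0$.
\end{proof}

\begin{thm}[Theorem \ref{thm A}]\label{thm: pi2}
The group $L$ contains $(0,\alpha)[\sigma]$ for all $\alpha\in\pi_2M$ and $\sigma\in\pi$. Consequently every element of $Wh_1^+(\pi;\pi_2M)$ lifts. If $\sigma\ne e$ and $\alpha$ is nonzero in $H_2(M;\ZZ)$, then $\theta(\alpha[\sigma])$ is a nonzero element of the kernel of $\pi_0\cP(M)\to Wh_2(\pi)$.
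\end{thm}

\begin{proof}
Apply Proposition \ref{prop: invariant} with $S=S_p$ to the classes $\sigma^{-1}$ and $\sigma\alpha$, with any $n$ of the right parity. This gives $\pm(0,\alpha)[\sigma]\in L$. The first two statements follow from Lemma \ref{lem: subgroup}.

For the last, let $h:\pi_2M\to H=H_2(M;\ZZ)$ be the Hurewicz map. By universal coefficients, some class in $H^2(M;H)$ evaluates to the identity of $H$. It gives a map $M\to K(\pi,1)\times K(H,2)$ inducing the identity on $\pi_1$ and $h$ on $\pi_2$. The target has trivial Postnikov invariant, so $h_*k_1=0$. By Theorem \ref{thm: quoted}(2), the image of $\chi$ goes to zero in $Wh_1^+(\pi;H)$. This group has one summand $H$ for each conjugacy class other than $e$, so $h(\alpha)[\sigma]\ne0$. Therefore $\alpha[\sigma]$ is not in the image of $\chi$, and exactness of \eqref{eq: HWI} finishes the proof.
\end{proof}

\section{Realizing all framing numbers}

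We now move the other sphere.

\begin{thm}[Theorem \ref{thm B}]\label{thm: framing}
Suppose that $w_2(\alpha)=1$ for some $\alpha\in\pi_2M$. Then $L=\Lambda$, so every element of $\Lambda$ is the integer invariant of a single marked lens-shaped model for $M$ in indices $2,3$. In particular, every element of $Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)$ lifts.
\end{thm}

\begin{proof}
Proposition \ref{prop: invariant} with $S=S_q$ and $n=1$ gives $(\pm1,\pm\alpha)[\sigma]\in L$ for every $\sigma$. These elements and those of Theorem \ref{thm: pi2} generate $\Lambda$. Now apply Lemma \ref{lem: subgroup}.
\end{proof}

\begin{rem}
If $w_2$ vanishes on $\pi_2M$, the construction gives only even framing numbers. We make no claim about $Wh_1^+(\pi;\ZZ_2)$ in that case.
\end{rem}

\section{Construction of the arcs}\label{sec: arcs}

\begin{proof}[Proof of Lemma \ref{lem: arcs}]
Removing a $4$-ball changes neither $\pi_1$ nor $\pi_2$, so $\sigma$ and $\alpha$ are represented by maps into $M_0$ based on $\partial B$.

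(1) The spheres $S,S'$ have codimension $2$, and a path can go around the slab in the $\CC$ direction. So removing all three leaves $N$ connected. Start with the arc $v\times[0,1]$. At its midpoint insert a loop which runs through this connected set to $\partial B$, goes around $\sigma$ in $M_0$, and returns the same way. A small perturbation makes the arc embedded.

(2) In the same way, drag the middle of $\delta$ through $N$ to $\partial B$, avoiding the four spheres $S$, $S'$, $S\times1$, $S\times2$. Sweep it around a map $S^2\to M_0$ representing $\alpha$, and bring it back the same way. Put this homotopy in general position, relative to $t=0,1$ and to a neighborhood of the ends of the arc. A double point, a zero of the derivative, and a point of intersection with $\gamma$ each impose four conditions on at most three parameters. So none of them occurs.

(3) The normal bundles of the arcs $\delta_t$ form a bundle of rank $3$ over the square $[1,2]\times I$. The frame is prescribed on the boundary, and the obstruction to extending it lies in $\pi_1SO(3)=\ZZ_2$. First use the standard frame on all four sides. Together with the tangent of the arc, it is pulled back from a frame of $TV$ over the contractible set $\delta$. Since $\pi_1SO(3)\to\pi_1SO(4)$ is an isomorphism, the obstruction is the value of $w_2(V)$ on the sphere swept out by $\delta_t$, which is $w_2(\alpha)$. A full turn about $e_3$ generates $\pi_1SO(3)$. So inserting $n$ turns on the side $2\times I$ changes the obstruction to $w_2(\alpha)+n=0$.
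\end{proof}

\end{document}
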